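\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Critical disorder for the Anderson model on a Cayley tree with a strongly correlated potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Anderson model on a Cayley tree, with a Gaussian potential whose correlation length is proportional to the depth, is delocalized at every fixed disorder strength. This disproves the transition predicted by Roy and Logan. We show that the critical disorder grows as the square root of the correlation length, and find its exact asymptotics for large branching number. The main step is a logarithmic bound on the local density of states which holds down to exponentially small spectral scales.
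\end{abstract}

\section{Introduction}

Roy and Logan \cite{RL20} asked whether a quantum particle on a tree can be localized by a random potential which is almost perfectly correlated between nearby sites. From a mean-field theory and simulations, they concluded that it can, and that the critical disorder is of order $\sqrt K$ for branching number $K$. In this paper, we prove that this transition does not exist in their Cayley tree model. We also find where localization does set in.

The Anderson model on a tree is often used as a simplified picture of an interacting quantum system, with the vertices standing for configurations. For {\it independent} potentials it is well understood. Abou-Chacra, Anderson and Thouless \cite{AAT73} predicted a transition at a disorder of order $K\log K$. Localization at strong disorder was proved by Aizenman and Molchanov \cite{AM93}, and absolutely continuous spectrum at weak disorder by Klein \cite{K98} (see also \cite{ASW06,FHS07,JL26,JLW26}). Aizenman and Warzel \cite{AW13} gave nearly complementary criteria for the two phases, from which Bapst \cite{B14} derived the large $K$ asymptotics of the threshold.

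In an interacting system, however, neighboring configurations have nearly the same energy. This motivates the {\it strongly correlated model} of \cite{RL20}. The tree has $L$ generations, the hopping amplitude is one, and the potential is a centered Gaussian field with covariance
$$\EE[V_xV_y]=W^2e^{-{\rm dist}(x,y)/\ell},\qquad \ell=\lambda L.$$
The order parameter is the derivative $S_L'(E)$ of the self-energy of the root at energy $E$. It is claimed in \cite{RL20} that $S_L'(E)$ stays of order one as $L\to\infty$ when $W$ exceeds a finite value, about $6.8$ for $K=2$ and $E=0$. We establish the following assertions for every $K\geq2$.
\begin{enumerate}
\item[(i)] For every $W>0$, $\lambda>0$ and $E\in{\mathbb R}$, the order parameter $S_L'(E)$ is exponentially large in $L$ with probability tending to one. Moreover, the eigenfunctions which carry the spectral measure of the root are exponentially small at the root (see Theorem \ref{thm:ldos} and Corollary \ref{cor:rl}).
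\item[(ii)] On the infinite tree, let $W_c(K,\ell)$ be the infimum of all $W_0$ such that the spectrum is almost surely pure point for every $W\geq W_0$. Then $W_c(K,\ell)\asymp\sqrt\ell$ as $\ell\to\infty$. Furthermore, uniformly in $\ell\geq2$,
\begin{equation}\label{eq:wc}
W_c(K,\ell)\sim\frac{4K\log K}{\sqrt{2\pi(1-e^{-2/\ell})}}\quad(K\to\infty)
\end{equation}
(see Theorem \ref{thm:spec}).
\end{enumerate}
Thus the relevant measure of disorder is the size of the increments of the potential, not its amplitude. Correlations weaken localization, and the $K\log K$ law survives them.

Earlier rigorous work on correlated potentials concerns other regimes. Aizenman, Sims and Warzel \cite{ASW06} treated a weakly correlated field multiplied by a small coupling constant. Froese, Hasler and Spitzer \cite{FHS09} allowed strong correlations within each generation, again for small potentials. Here the amplitude is arbitrarily large, so that $E$ typically lies far outside the local band of the root. In addition, the tree in (i) is no deeper than a fixed multiple of the correlation length. Recently Jobst, Warzel, Altland and Pollmann \cite{JWAP26} proved localization bounds at strong disorder for a related tree arising from a spin chain, and proposed such chains as a test of the $\sqrt K$ law.

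Our proof of (i) follows the mean logarithm of the local density of states from the leaves to the root. As in \cite{ASW06}, this quantity gains a Jensen gap whenever the subtrees of siblings differ. We show that the gap can be small only if the local density of states is already of order one with positive probability. This step uses a complex shift of the potential and the hyperbolic convexity of \cite{FHS07}. The slow drift of the potential causes an error, which we absorb into the same gap by an $L^1$ Poincar\'e inequality. That inequality comes from the rotation argument of Kindler and O'Donnell \cite{KO12}. For (ii), we use the fractional moment method of \cite{AM93}, averaging over shifts of whole subtrees as in \cite{JWAP26}, and a rigorous form of the linearized tail equation of \cite{AAT73}.

The paper is arranged as follows. Section \ref{sect:pre} contains the model, the results and an example. Section \ref{sect:est} collects the estimates of Green functions, and Sections \ref{sect:main} and \ref{sect:rest} contain the proofs of the results. Two elementary computations are left to Appendix \ref{app}.

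We use $c$ and $C$ for positive constants whose values may change between lines. The notation $f\asymp g$ means that $f/g$ is bounded above and below by positive constants, and $f\sim g$ means that $f/g\to1$.

\section{Preliminaries and results}\label{sect:pre}
\subsection{Gaussian potentials and Green functions}
Let $\TT$ be the tree with root $o$ in which every vertex has $K\geq2$ children. We write $|x|$ for the generation of $x$ and ${\cal C}(x)$ for the set of its children, with ${\cal C}(o)=\{1,\dots,K\}$. Let $\TT_L=\{x\mid |x|\leq L\}$ for $0\leq L\leq\infty$.

For $W>0$ and $\ell\geq2$, put
$$\rho=e^{-1/\ell},\qquad\sigma=W\sqrt{1-\rho^2}.$$
Then $\rho>1/2$ and $W/\sqrt\ell\leq\sigma\leq W\sqrt{2/\ell}$. Let $\varphi_{\mu,s}$ be the normal density with mean $\mu$ and standard deviation $s$. The potential is constructed by giving $V_o$ the density $\varphi_{0,W}$ and setting
$$V_y=\rho V_x+\sigma\xi_y\quad(y\in{\cal C}(x)),$$
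where the increments $\xi_y$ are independent standard normal variables, independent of $V_o$. Its covariance is $W^2\rho^{{\rm dist}(x,y)}$. Let $Q(v,\cdot)=\varphi_{\rho v,\sigma}$ be the transition kernel, and $\chi Q$ the image of a density $\chi$. Note that $\varphi_{0,W}Q=\varphi_{0,W}$.

Let $H_L=A+V$ on $\ell^2(\TT_L)$, where $A$ is the adjacency operator. For $z=E+i\eta$ with $\eta>0$, let $G_L(x,y;z)$ be the kernel of $(H_L-z)^{-1}$. Let $\Gamma_x$ be the Green function at $x$ of the subtree rooted at $x$, and $Y_x=\Im\Gamma_x>0$. Then
\begin{equation}\label{eq:rec}
\Gamma_x=\Bigl(V_x-z-\sum_{y\in{\cal C}(x)}\Gamma_y\Bigr)^{-1},\qquad
Y_x=|\Gamma_x|^2\Bigl(\eta+\sum_{y\in{\cal C}(x)}Y_y\Bigr).
\end{equation}
We omit the index $o$, so that $\Gamma=G_L(o,o;z)$. The self-energy of the root is $S_L=\Gamma_1+\dots+\Gamma_K$. By the spectral theorem, $Y/\eta$ increases as $\eta\downarrow0$, and for finite $L$,
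\begin{equation}\label{eq:deriv}
\frac Y\eta\leq\Gamma'(E)=\sum_x|G_L(o,x;E)|^2,\qquad \frac{Y_1}\eta\leq\Gamma_1'(E)\leq S_L'(E).
\end{equation}

We write $\PP_v^h$ and $\EE_v^h$ when the tree has depth $h$ and $V_o=v$. With the increments held fixed, let $\Gamma[v]$ be the value of $\Gamma$ for $V_o=v$. Changing $v$ by $t$ changes $V_x$ by $\rho^{|x|}t$. Hence $\Gamma[v]$ extends analytically to $\Im v\leq0$, where \eqref{eq:rec} remains valid with $\eta$ replaced by $\eta+|\Im V_x|$ in the second identity. In particular,
\begin{equation}\label{eq:apriori}
\Im\Gamma[v]>0,\qquad|\Gamma[v]|\leq(\eta+|\Im v|)^{-1}.
\end{equation}
For $V\equiv0$ and $L=\infty$, the function $\Gamma$ is the solution $m(z)$ of $m=-1/(z+Km)$ in the upper half-plane ${\mathbb C}_+$. For $|E|<2\sqrt K$, we have $m(E)=(-E+i\sqrt{4K-E^2})/(2K)$, and thus $K|m(E)|^2=1$.

\subsection{Spectral averaging}
\begin{lem}\label{lem:poisson}
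Let $F$ be an analytic map from the lower half-plane to ${\mathbb C}_+$. For $M\geq1$ and $p\in(0,1)$, its boundary values satisfy
$$\int\Im F\,\varphi_{\mu,s}\leq C_M\Im F(\mu-iMs),\qquad
\int|F|^p\varphi_{\mu,s}\leq\frac{C}{1-p}|F(\mu-is)|^p,$$
where $C$ is absolute and $C_M$ depends only on $M$.
\end{lem}
\begin{proof}
The density $\varphi_{\mu,s}$ is at most $C_M$ times the Poisson kernel at $\mu-iMs$. A positive harmonic function dominates the Poisson integral of its boundary values. Apply this to $\Im F$ and to $\Re(-iF)^p\geq\cos(\pi p/2)|F|^p$.
\end{proof}

We recall three facts on the spectral measure $\mu_x$ of $H_\infty$ at $x$ (see \cite{AW15,SW86}). Its singular part is carried by the energies at which $\Im G_\infty(x,x;E+i\eta)\to\infty$. Its integral over the single value $V_x\in{\mathbb R}$ is the Lebesgue measure. Finally, if $\eta^{-1}\Im G_\infty(x,x;E+i\eta)$ is bounded as $\eta\downarrow0$ for a.e.\ $E$, then $\mu_x$ is pure point for a.e.\ value of $V_x$.

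\begin{lem}\label{lem:type}
Let $L=\infty$ and let $I$ be an interval.
\begin{enumerate}
\item[{\rm(i)}] If $\PP(\Im\Gamma(E+i0)>0)>0$ for a.e.\ $E\in I$, then almost surely the spectrum of $H_\infty$ contains $I$ and is purely absolutely continuous there.
\item[{\rm(ii)}] If $\PP(\sup_{\eta>0}Y/\eta<\infty)=1$ for a.e.\ $E\in{\mathbb R}$, then almost surely $H_\infty$ has pure point spectrum.
\end{enumerate}
\end{lem}
\begin{proof}
For a.e.\ $E$, all the Green functions have finite nonzero boundary values almost surely. Given the other potentials, $V_x$ has a Gaussian density.

(i) For such $E$, let $f(v)=\PP_v^\infty(\Im\Gamma(E+i0)=0)$. By \eqref{eq:rec}, $f=(Qf)^K$ a.e. Since $f$ and $Qf$ have the same integral against $\varphi_{0,W}$, we get $Qf\in\{0,1\}$ a.e. As $Q$ has a positive density, $f=0$ a.e.\ or $f=1$ a.e., and the latter is excluded. Thus almost surely $\Im\Gamma_y(E+i0)>0$ for all $y$ and a.e.\ $E\in I$. For $y\in{\cal C}(x)$, we have $\Im G_\infty(x,x;z)\leq1/Y_y$. So the singular part of $\mu_x$ in $I$ is carried by a Lebesgue null set which does not involve $V_x$. It vanishes by averaging over $V_x$.

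(ii) The function $G_\infty(x,x;z)$ is built from finitely many $\Gamma_y$ by sums and by maps $F\mapsto(v-z-F)^{-1}$. These operations preserve the boundedness of $\eta^{-1}\Im F$ for a.e.\ $E$, so the third fact above applies.
\end{proof}

\subsection{Results}
Put $N=\lceil\sigma^{-3/2}\rceil$. Given $\kappa\geq1$, we consider parameters in the following range.

\begin{assum}\label{assum}
$W\geq1/\kappa$, $|E|\leq\kappa W$ and $0<\eta\leq\sigma$.
\end{assum}

At a localized energy, $\Im G_L(o,o;E+i\eta)$ is of order $\eta$. Our first result bounds it from below independently of $\eta$.

\begin{thm}\label{thm:ldos}
There exists $c_*>0$, depending only on $K$, with the following property. For each $\kappa\geq1$, there exist positive constants $\sigma_0$ and $C$, depending only on $K$ and $\kappa$, such that under Assumption {\rm\ref{assum}},
$$\EE\bigl|\log\Im G_L(o,o;E+i\eta)\bigr|\leq C\sqrt\ell\,\log^3(2+W)$$
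whenever $\sigma\leq\sigma_0$, $4N\leq L\leq\infty$ and $\eta\geq e^{-c_*L}$.
\end{thm}

The second result concerns the spectral type. Let $\sigma_*=4K\log K/\sqrt{2\pi}$.

\begin{thm}\label{thm:spec}
The following assertions on $H_\infty$ hold almost surely.
\begin{enumerate}
\item[{\rm(i)}] If $W\geq1/\kappa$ and $\sigma\leq\sigma_0$, then the spectrum contains $[-\kappa W,\kappa W]$ and is purely absolutely continuous there.
\item[{\rm(ii)}] If $\sigma\geq C_0K\log K$, where $C_0$ is an absolute constant, then the spectrum is pure point.
\item[{\rm(iii)}] Let $\varepsilon\in(0,1)$ and $K\geq K_0(\varepsilon)$. If $\sigma\geq(1+\varepsilon)\sigma_*$, then the spectrum is pure point. If $K\leq\sigma\leq(1-\varepsilon)\sigma_*$, then it contains $[-\sqrt K,\sqrt K]$ and is purely absolutely continuous there.
\end{enumerate}
\end{thm}

Parts (i) and (ii) give $W_c(K,\ell)\asymp\sqrt\ell$, and (iii) gives \eqref{eq:wc}. We now return to the scaling of \cite{RL20}.

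\begin{cor}\label{cor:rl}
Fix $\lambda>0$ and $E\in{\mathbb R}$, and let $\ell=\lambda L$.
\begin{enumerate}
\item[{\rm(i)}] For every $W>0$,
$$\lim_{L\to\infty}\PP\bigl(S_L'(E)\geq e^{c_*L/2}\bigr)=1.$$
The same holds if $W$ varies with $L$ in the range $1\leq W\leq c\sqrt\ell$, where $c=c(K,E)>0$. If instead $W\geq C_0K\log K\sqrt\ell$, then $S_L'(E)$ is tight as $L\to\infty$.
\item[{\rm(ii)}] Let $\{\psi_k\}$ be an orthonormal eigenbasis of $H_L$. For every $W>0$,
$$\lim_{L\to\infty}\EE\sum_k|\psi_k(o)|^2\,{\bf1}_{\{|\psi_k(o)|^2>e^{-c_*L/2}\}}=0.$$
\end{enumerate}
\end{cor}

\begin{rem}
The paper \cite{RL20} also discusses other covariance functions and random regular graphs. We treat only the exponential covariance on the tree, which is the model simulated there. We do not claim that the eigenfunctions are ergodic, nor that the transition at fixed $K$ takes place at a single value of $\sigma$.
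\end{rem}

\subsection{Example}
\begin{exam}
We show that the order $\sqrt\ell$ in Theorem \ref{thm:ldos} is optimal. Fix $W$ and $E$, and let $n=\lfloor c\sqrt\ell\rfloor\leq L$ with $c$ small. Suppose that $|V_o-E|\geq2\sqrt K+3$. Given $V_o$, each $V_x$ with $|x|\leq n$ has variance at most $n\sigma^2$. By a union bound, $|V_x-E|\geq2\sqrt K+2$ for all such $x$ with probability tending to one as $\ell\to\infty$.

On this event, expand the resolvent to order $n$ in $A$. Let $\theta=2\sqrt K/(2\sqrt K+1)$, and recall that $\|A\|\leq2\sqrt K$. The sum of the first $n$ terms is analytic and bounded on $|z-E|\leq1$ and real for real $z$. The remainder is at most $\theta^n/\eta$. Therefore,
$$Y\leq C(\eta+\theta^n/\eta).$$
Taking $\eta=\theta^{n/2}$, we get $\EE|\log Y|\geq c\sqrt\ell$.

In particular, such a root looks localized at all scales $\eta\geq e^{-c\sqrt\ell}$, and most roots are of this kind when $W\gg\sqrt K$. This suggests why small trees display a crossover at $W$ of order $\sqrt K$.
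\end{exam}

\section{Estimates of Green functions}\label{sect:est}
In this section and the next, Assumption \ref{assum} is in force, and ``$\sigma$ small'' refers to a threshold which may depend on $K$, $\kappa$ and constants already fixed. Since $1-\rho\leq\sigma^2/W^2$, we have
\begin{equation}\label{eq:drift}
1-\rho\leq\kappa^2\sigma^2,\qquad(1-\rho)|v|\leq C\sigma^2\leq\sigma\quad(|v-E|\leq2\sqrt K)
\end{equation}
for small $\sigma$. In particular, $\rho^{N+1}\geq1/2$.

Define the Jensen gap by
$$d=\log\frac{\eta+Y_1+\dots+Y_K}{K}-\frac1K\sum_{i=1}^K\log Y_i\geq0,$$
and let
$$a_h(v)=\EE_v^h[\log Y],\qquad b_h(v)=\EE_v^h[\log(K|\Gamma|^2)],\qquad D_h(v)=\EE_v^{h+1}[d].$$
For fixed $\eta$, these functions grow at most logarithmically in $v$. Taking logarithms in \eqref{eq:rec}, we obtain
\begin{equation}\label{eq:entropy}
a_{h+1}=b_{h+1}+D_h+Qa_h.
\end{equation}

\subsection{Preliminary lemma}
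We first show that the term $b_{h+1}$ is harmless after averaging.

\begin{lem}\label{lem:b}
\begin{enumerate}
\item[{\rm(i)}] For small $\sigma$ and all $h$, $\mu$ and $s$, with $C=C(K)$,
$$\Bigl|\int b_h\varphi_{\mu,s}\Bigr|\leq C\bigl(s^{-1}+\log(2+s+|\mu-E|)\bigr).$$
\item[{\rm(ii)}] For any $\delta>0$, there exists $s_0\in(0,1/(2\kappa)]$ such that $\int b_h\varphi_{E,s_0}\geq-\delta/2$ for small $\sigma$ and $h\geq N$.
\end{enumerate}
\end{lem}
\begin{proof}
The Cauchy--Riemann equations give $\partial_t\log|\Gamma[v-it]|=\partial_v\arg\Gamma[v-it]$, and the argument lies in $(0,\pi)$. Integrating by parts in $v$, we get
\begin{equation}\label{eq:cr}
\Bigl|\int\bigl(\log|\Gamma[v]|-\log|\Gamma[v-it]|\bigr)\varphi_{\mu,s}(v)\dd v\Bigr|\leq\frac{\pi t}{s}.
\end{equation}
By \eqref{eq:rec} and \eqref{eq:apriori},
\begin{equation}\label{eq:two-sided}
(|v-E|+1+t+2K/t)^{-1}\leq|\Gamma[v-it]|\leq1/t.
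\end{equation}
Taking $t=1$ proves (i).

We next claim that for fixed $t>0$ and fixed $v-E$, we have $\Gamma[v-it]\to m(E-v+it)$ in probability as $\sigma\to0$, uniformly in the other parameters with $h\geq N$. Fix $n$, and replace the subtrees below generation $n$ by their contributions $-\sum_y\Gamma_y$ to the diagonal. The two quantities then become the $(o,o)$ entries of the inverses of two matrices on $\TT_n$. The first inverse has norm at most $2/t$. The second maps $\delta_o$ to the restriction of $\psi=(A+v-E-it)^{-1}\delta_o\in\ell^2(\TT)$. The difference of the matrices is diagonal. By \eqref{eq:drift}, it is $o(1)$ in probability for $|x|<n$, and at most $C/t+o(1)$ for $|x|=n$. The resolvent identity thus bounds the error by $o(1)+Ct^{-2}\|\psi{\bf1}_{\{|x|=n\}}\|$. Letting $n\to\infty$ proves the claim.

Inequality \eqref{eq:cr} also holds for $m(E-v)$. By the claim and \eqref{eq:two-sided}, letting $\sigma\to0$ and then $t\to0$ yields
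$$\int b_h\varphi_{E,s}\to\int\log(K|m(u)|^2)\varphi_{0,s}(u)\dd u.$$
The logarithm vanishes for $|u|\leq2\sqrt K$, so the right hand side tends to $0$ as $s\to0$. This proves (ii).
\end{proof}

\subsection{Pointwise estimates}
Inside the band, an imaginary shift of order $\sigma$ keeps the Green function away from the real axis.

\begin{lem}\label{lem:shift}
For $0<r<2\sqrt K$, there exist $M\geq1$ and $C$, depending only on $K$ and $r$, such that for small $\sigma$, $h\geq N$ and $|v-E|\leq r$,
$$\EE^h\left[\frac{1+|\Gamma[v-iM\sigma]|^2}{\Im\Gamma[v-iM\sigma]}\right]\leq C.$$
\end{lem}
\begin{proof}
In this proof, $V_x$ is the real potential with $V_o=v$, while $\Gamma_x$ and $Y_x$ refer to the root value $v-iM\sigma$. For $g,g'\in{\mathbb C}_+$, let
$$u(g,g')=\frac{(\Re g-\Re g')^2+(\Im g)^2+(\Im g')^2}{\Im g\,\Im g'}=2\cosh{\rm dist}_{\mathbb H}(g,g'),$$
where ${\rm dist}_{\mathbb H}$ is the hyperbolic distance. This function is convex in $g$, and
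\begin{equation}\label{eq:contract}
u(g+it,g')\leq\frac{\Im g}{\Im g+t}u(g,g')+\frac{2t}{\Im g'}\quad(t>0).
\end{equation}
Fix $r_1\in(r,2\sqrt K)$. Let $m_x$ be the value of $m$ at the point of $[-r_1,r_1]$ nearest to $E-V_x$, and put $U_x=u(\Gamma_x,m_x)$. Then $u(g,m_x)\leq e^{C|V_x-V_y|}u(g,m_y)$ for all $g$.

Let $\epsilon=M\sigma/(2K)$. Suppose that $|x|<N$ and $|V_x-E|\leq r_1$. The map $\Phi(g)=(V_x-E-Kg)^{-1}$ is a hyperbolic isometry fixing $m_x$, and
$$\Gamma_x=\Phi\Bigl(\frac1K\sum_{y\in{\cal C}(x)}(\Gamma_y+it)\Bigr),\qquad t=\frac{\eta+\rho^{|x|}M\sigma}{K}\in[\epsilon,4\epsilon].$$
By convexity and \eqref{eq:contract},
\begin{equation}\label{eq:u-rec}
U_x\leq C\epsilon+\frac1K\sum_{y\in{\cal C}(x)}\theta_ye^{C|V_x-V_y|}U_y,
\end{equation}
where $\theta_y=(1+\epsilon)^{-1}$ if $Y_y\leq1$ and $\theta_y=1$ otherwise. Since \eqref{eq:rec} gives $Y_xY_y\leq1$, at least one of any two consecutive factors $\theta$ along a path is $(1+\epsilon)^{-1}$.

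Let $o=x_0,x_1,\dots,x_N$ be a uniformly chosen path. Let $\tau$ be the first $k$ with $k=N$ or $|V_{x_k}-E|>r_1$. For $j\leq\tau$, we have $|V_{x_j}-V_{x_{j-1}}|\leq\sigma(1+|\xi_{x_j}|)$ by \eqref{eq:drift}. At the last vertex, $|\Im(1/\Gamma_{x_\tau})|\geq\epsilon$ and $|1/\Gamma_{x_\tau}|\leq|V_{x_\tau}-E|+C/\epsilon$, so that $U_{x_\tau}\leq C\epsilon^{-3}e^{2\sigma|\xi_{x_\tau}|}$. Iterating \eqref{eq:u-rec} therefore gives
$$\EE[U_o]\leq C\epsilon\sum_{k<N}\EE[\Xi_k]+C\epsilon^{-3}\EE[\Xi_\tau],$$
where
$$\Xi_k=(1+\epsilon)^{-(k-1)/2}\exp\Bigl(C_1\sigma\sum_{j=1}^k(1+|\xi_{x_j}|)\Bigr)$$
and $C_1$ depends only on $K$ and $r$. We now take $M$ so large that $\EE[\Xi_k^2]\leq2e^{-\epsilon k/4}$ for small $\sigma$. Then the first term is bounded. Gaussian tails and \eqref{eq:drift} give $\PP(\tau<N)\leq2Ne^{-c/\sqrt\sigma}$. Hence
$$\epsilon^{-3}\EE[\Xi_\tau]\leq2\epsilon^{-3}\bigl(e^{-\epsilon N/8}+N\PP(\tau<N)^{1/2}\bigr)\to0\quad(\sigma\to0).$$
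This proves the lemma, because $(1+|g|^2)/\Im g\leq Cu(g,m_o)$.
\end{proof}

We deduce that a small gap at two consecutive depths forces $Y$ to be of order one with positive probability.

\begin{lem}\label{lem:rigid}
There exists $c_0\in(0,1)$, depending only on $K$, such that for small $\sigma$, $h\geq N$ and $|v-E|\leq1$,
$$D_h(v)+D_{h+1}(v)\leq c_0\quad\Longrightarrow\quad\PP_v^{h+2}(Y_1\geq c_0)\geq c_0.$$
\end{lem}
\begin{proof}
Let $M$ be as in Lemma \ref{lem:shift} with $r=2$. We consider all parameters for which that lemma and \eqref{eq:drift} hold, with $\sigma\leq1$. If the assertion fails, then along a sequence of such parameters, $D_h(v)+D_{h+1}(v)\to0$ and $Y_1\to0$ in $\PP_v^{h+2}$-probability. All limits below are in probability along this sequence.

Let $\nu_h$ be the law of the potential on a tree of depth $h$ whose root has density $Q(v,\cdot)$. By strict concavity of the logarithm, $D_h(v)\to0$ has two consequences: the values of $Y$ for two independent samples of $\nu_h$ have ratio tending to $1$, and $\eta/Y\to0$. The same holds for $\nu_{h+1}$, under which also $Y\to0$.

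Now take two independent trees of depth $h+1$ with root values $\rho v+M\sigma\zeta'$ and $\rho v+M\sigma\zeta''$, where $\zeta'$ and $\zeta''$ are standard Cauchy variables. We mark their quantities by one and two primes. Given $|\zeta'|,|\zeta''|\leq R$, the $2K$ subtrees of the children have a density with respect to $\nu_h^{\otimes2K}$ whose second moment is bounded in terms of $R$, $M$ and $K$. Indeed, by \eqref{eq:drift}, their root values have the Gaussian law $Q(v,\cdot)$ shifted by at most $(MR+1)\sigma$. Likewise, on $\{|\zeta'|,|\zeta''|\leq R\}$, the two trees themselves have a bounded density with respect to $\nu_{h+1}^{\otimes2}$. As $R$ is arbitrary, we obtain
$$\frac{\eta+\sum_iY_i'}{\eta+\sum_iY_i''}\to1,\qquad\frac{Y'}{Y''}\to1,\qquad Y'\to0.$$
By \eqref{eq:rec}, $|\Gamma'|/|\Gamma''|\to1$. By the Fubini theorem, there are nonrandom numbers $\beta>0$, varying along the sequence, such that $|\Gamma'|/\beta\to1$.

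Consider the analytic function
$$f(g)=\frac{(g-\beta)(g+\beta)}{(g+i(1+\beta))^2}\quad(g\in{\mathbb C}_+).$$
It satisfies $|f|\leq4$ and $|f(g)|\leq2(||g|-\beta|+2\Im g)/(1+\beta)$. Thus $\EE|f(\Gamma')|\to0$. For fixed increments, the average of $f(\Gamma')$ over $\zeta'$ is $f(\Gamma[\rho v-iM\sigma])$ by the Poisson formula. Therefore $f(\Gamma[\rho v-iM\sigma])\to0$.

On the other hand, by Lemma \ref{lem:shift}, $\Gamma[\rho v-iM\sigma]$ lies in a fixed compact subset of ${\mathbb C}_+$ with probability at least $1/2$. On that set, $|f|$ is bounded below uniformly in $\beta$. This is a contradiction.
\end{proof}

\subsection{Oscillation estimate}
The gap also controls the variation of $\log Y$ over large ranges of the root value.

\begin{lem}\label{lem:poincare}
Let $\chi=\varphi_{\mu,s}$ with $s\geq4\sigma$. Let $X=\log Y$ for a tree of depth $h$ whose root has density $\chi Q$. Then, with $C=C(K)$,
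$$\EE|X-\EE X|\leq\frac{Cs}\sigma\int(1+D_h)\chi.$$
\end{lem}
\begin{proof}
Take a tree of depth $h+1$ whose root has density $\chi$. Then each $X_i=\log Y_i$ has the law of $X$. Since
$$d\geq\max_iX_i-\log K-\frac1K\sum_iX_i\geq\frac{|X_1-X_2|}{K}-\log K,$$
we have $\omega:=\EE|X_1-X_2|\leq C\int(1+D_h)\chi$. By the conditional Jensen inequality, both $\EE|a_h(V_1)-a_h(V_2)|$ and $\EE|X_1-a_h(V_2)|$ are at most $\omega$. Hence $\EE|X_1-a_h(V_1)|\leq2\omega$.

It remains to bound $\EE|a_h(Z)-a_h(Z')|$ for independent $Z$ and $Z'$ with density $\chi Q$. The pair $(V_1,V_2)$ is Gaussian with correlation $\cos\theta=\rho^2s^2/(\rho^2s^2+\sigma^2)$, where $\sigma/s\leq\theta\leq\pi/4$. Following \cite{KO12}, let
$$Z_k=\rho\mu+(Z-\rho\mu)\cos k\theta+(Z'-\rho\mu)\sin k\theta.$$
Each pair $(Z_k,Z_{k+1})$ has the law of $(V_1,V_2)$. With $n=\lceil\pi/(4\theta)\rceil$, we thus have $\EE|a_h(Z_0)-a_h(Z_n)|\leq n\omega$. The correlation of $Z_0$ and $Z_n$ lies in $[0,1/\sqrt2]$. So there is a variable $Z''$ such that both $(Z,Z'')$ and $(Z',Z'')$ have the law of $(Z_0,Z_n)$. Consequently $\EE|a_h(Z)-a_h(Z')|\leq2n\omega\leq\pi s\omega/\sigma$, and the lemma follows.
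\end{proof}

\section{Proof of Theorem \ref{thm:ldos}}\label{sect:main}
We integrate \eqref{eq:entropy} against a weight which is concentrated near $E$ but dominates a multiple of the stationary density.

Let $c_0$ be as in Lemma \ref{lem:rigid}, let $\delta=c_0/64$, and take $s_0$ from Lemma \ref{lem:b} (ii). Let $J\geq1$ be the largest integer with $2^{J-1}s_0\leq W/2$. Define
$$s_j=2^js_0,\quad\chi_j=\varphi_{E,s_j}\quad(0\leq j<J),\qquad s_J=W,\quad\chi_J=\varphi_{0,W}.$$
By Appendix \ref{app:gauss}, we have for small $\sigma$ and $j<J$,
\begin{equation}\label{eq:gauss}
\chi_jQ\leq C\chi_{j+1}Q,\qquad|\chi_jQ-\chi_j|\leq C\sigma^2s_j^{-2}\chi_{j+1}Q.
\end{equation}
Since $\chi_jQ-\chi_j$ has integral zero, Lemma \ref{lem:poincare} yields
\begin{equation}\label{eq:comm}
\Bigl|\int a_h(\chi_jQ-\chi_j)\Bigr|\leq\frac{C\sigma}{s_j}\int(1+D_h)\chi_{j+1}.
\end{equation}
For $j=J$, the left hand side vanishes.

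Let $w_0=1$, $w_j=\epsilon j^{-3}$ for $j\geq1$, and $\chi=\sum_{j=0}^Jw_j\chi_j$. By Lemma \ref{lem:b} (i), $|\int b_h\chi_j|\leq Cj$ for $j\geq1$. We can thus fix $\epsilon\in(0,1/2)$, depending only on $K$ and $\kappa$, so that $\int b_h\chi\geq-\delta$ for $h\geq N$. Note that $1\leq\int\chi\leq2$ and $w_j\leq8w_{j+1}/\epsilon$. Put
$$F_h=\int a_h\chi,\qquad{\cal D}_h=\int D_h\chi.$$
By \eqref{eq:entropy} and \eqref{eq:comm}, we obtain for small $\sigma$ and $h\geq N$,
\begin{equation}\label{eq:growth}
F_{h+1}-F_h\geq-\delta+{\cal D}_h-C\sigma(1+{\cal D}_h)\geq\frac12{\cal D}_h-2\delta.
\end{equation}

\begin{lem}\label{lem:floor}
If $\sigma$ is small, $h\geq N$ and ${\cal D}_h+{\cal D}_{h+1}\leq c_0/4$, then $F_{h+1}\geq-C\sqrt\ell$.
\end{lem}
\begin{proof}
By the Markov inequality, the set of $v$ with $|v-E|\leq1$ and $D_h(v)+D_{h+1}(v)\leq c_0$ has $\chi_0$-measure at least $1/2$. By Lemma \ref{lem:rigid}, a tree of depth $h+1$ with root density $\chi_0Q$ has $Y\geq c_0$ with probability at least $c_0/2$.

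Let $\alpha_j=\int a_{h+1}\,\chi_jQ$. For a tree of depth $h+1$ with root density $\chi_jQ$, Lemma \ref{lem:poincare} gives
\begin{equation}\label{eq:osc}
\int|a_{h+1}-\alpha_j|\,\chi_jQ\leq\EE|\log Y-\alpha_j|\leq\frac{Cs_j}{\sigma w_j}.
\end{equation}
The case $j=0$ shows that $\alpha_0\geq-C/\sigma$. By \eqref{eq:gauss} and \eqref{eq:osc}, we also have $|\alpha_j-\alpha_{j+1}|\leq Cs_{j+1}/(\sigma w_{j+1})$. Summing these bounds and using \eqref{eq:comm}, we get $\int a_{h+1}\chi_j\geq-Cs_j/(\sigma w_j)$ for every $j$. Therefore,
$$F_{h+1}\geq-\frac C\sigma\sum_{j=0}^Js_j\geq-\frac{CW}\sigma\geq-C\sqrt\ell.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ldos}}]
Let $h\geq N$. If ${\cal D}_h+{\cal D}_{h+1}>c_0/4$, then \eqref{eq:growth} gives $F_{h+2}\geq F_h+c_0/16$. Otherwise, Lemma \ref{lem:floor} and \eqref{eq:growth} give $F_{h+2}\geq-C_1\sqrt\ell$. Hence
\begin{equation}\label{eq:dichotomy}
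F_{h+2}\geq\min\bigl(F_h+c_0/16,\,-C_1\sqrt\ell\bigr).
\end{equation}
For $L=\infty$, we take $h=\infty$ and conclude that $F_\infty\geq-C_1\sqrt\ell$.

For finite $L$, choose $h\in\{N,N+1\}$ with the parity of $L$. Since $Y\geq\eta|\Gamma|^2$, we have $F_h\geq2\log\eta-C$. We apply \eqref{eq:dichotomy} $(L-h)/2\geq L/4$ times. With $c_*=c_0/128$ and $\eta\geq e^{-c_*L}$, this gives
$$F_L\geq\min\bigl(2\log\eta-C+c_0L/64,\,-C_1\sqrt\ell\bigr)\geq-C\sqrt\ell.$$

Finally, $\log^+Y\leq2|\Gamma|^{1/2}$. By Lemma \ref{lem:poisson} and \eqref{eq:apriori}, we get $\int\EE_v^L[\log^+Y]\chi(v)\dd v\leq C$. Thus $\int\EE_v^L|\log Y|\,\chi(v)\dd v\leq C\sqrt\ell$. The theorem follows from $\chi\geq\epsilon J^{-3}\varphi_{0,W}$ and $J\leq C\log(2+W)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:spec} and Corollary \ref{cor:rl}}\label{sect:rest}
Theorem \ref{thm:spec} (i) follows from Theorem \ref{thm:ldos} with $L=\infty$, the Fatou lemma and Lemma \ref{lem:type} (i). For the other parts, we write $\varphi_*=1/(\sigma\sqrt{2\pi})$ for the maximum of the transition density. Then $4K\varphi_*\log K=\sigma_*/\sigma$.

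\begin{proof}[Proof of the pure point assertions in Theorem {\rm\ref{thm:spec}}]
It suffices to find $p\in(0,1)$ such that
\begin{equation}\label{eq:fm}
\sup_{L<\infty}\sup_{E\in{\mathbb R}}\EE\sum_x|G_L(o,x;E)|^p<\infty.
\end{equation}
Indeed, \eqref{eq:deriv} then bounds $\EE[(Y/\eta)^{p/2}]$. We let $L\to\infty$ and $\eta\downarrow0$, and apply Lemma \ref{lem:type} (ii).

Let $o=x_0,\dots,x_n=x$ be a path in $\TT_L$, and put $v_j=V_{x_j}$. Let $\Sigma_j$ be the sum of $\Gamma_y(E)$ over the children of $x_j$ off the path. Gaussian elimination from the root gives
$$|G_L(o,x;E)|=\prod_{j=0}^n|R_j|^{-1},\qquad R_j=v_j-E-\Sigma_j-\frac1{R_{j-1}},$$
with $1/R_{-1}=0$. Let $\EE_j$ denote the conditional expectation given $v_0,\dots,v_{j-1}$ and all the increments off the path. Under this conditioning, $\Sigma_j$ is a real rational function of $v_j$. It vanishes at infinity and has nonnegative imaginary part in the lower half-plane. Thus
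$$R_j=v_j-{\rm const}-\sum_k\frac{A_k}{v_j-t_k}\qquad(A_k>0,\ t_k\in{\mathbb R}).$$
By Boole's theorem \cite{B57}, such a map preserves the Lebesgue measure. So for $j\geq1$, the conditional density of $R_j$ is at most $\varphi_*$.

Assume that $\sigma\geq K$. At $v_j=\rho v_{j-1}-i\sigma$, we have $|\Im R_j|\geq\sigma$ and $|\Sigma_j|\leq2K/\sigma\leq\sigma$. Applying Lemma \ref{lem:poisson} to $1/R_j$, we obtain
\begin{equation}\label{eq:one-step}
\EE_j\bigl[|R_j|^{-p}\bigr]\leq\frac{C}{1-p}\bigl(\sigma+|\rho v_{j-1}-E-1/R_{j-1}|\bigr)^{-p}\leq\frac{C\sigma^{-p}}{1-p}.
\end{equation}
The last bound also holds for $j=0$, since $W\geq\sigma$. Take $p=1-1/\log(e^2K)$. For $\sigma\geq C_0K\log K$ with $C_0$ large, the last bound is at most $1/(2K)$. Hence the sum in \eqref{eq:fm} has expectation at most $1$, which proves (ii).

For (iii), we may now assume that $(1+\varepsilon)\sigma_*\leq\sigma\leq C_0K\log K$. Fix a small $\gamma>0$, and let $B=K^{1+\gamma}$ and $p=1-\gamma/\log K$. By the density bound,
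$$\EE_j\bigl[|R_j|^{-p};|R_j|\geq1/B\bigr]\leq\alpha:=4\varphi_*B^{1-p}\log B+B^{-p}.$$
As $B^{1-p}=e^{\gamma(1+\gamma)}$, we can choose $\gamma=\gamma(\varepsilon)$ so that $K\alpha\leq1-\varepsilon/4$ for large $K$.

A smaller value of $|R_j|$ is compensated at the next step. Let $u_0=\rho^2v_{j-1}-E$. Then
$$\sigma+|u_0-1/R_j|\leq(1+|\xi_{x_j}|)\bigl(\sigma+|\rho v_j-E-1/R_j|\bigr),$$
and $(1+|\xi_{x_j}|)$ times the density of $v_j$ is at most $C/\sigma$. By \eqref{eq:one-step} for $j+1$, Boole's theorem and Appendix \ref{app:int},
\begin{align*}
\EE_j\bigl[|R_jR_{j+1}|^{-p};|R_j|<1/B\bigr]
&\leq\frac{C}{(1-p)\sigma}\int_{|r|<1/B}|r|^{-p}|u_0-1/r|^{-p}\dd r\\
&\leq\beta:=\frac{C}{(1-p)^2\sigma B}.
\end{align*}
Note that $K^2\beta\to0$ as $K\to\infty$. For $k\leq n$, let $T_k$ be the essential supremum of the conditional expectation of the product of the last $k$ factors $|R_j|^{-p}$. Then $T_0=1$, $T_1$ is bounded by \eqref{eq:one-step}, and $T_k\leq\alpha T_{k-1}+\beta T_{k-2}$. Since $K\alpha+K^2\beta<1$ for large $K$, the sequence $K^kT_k$ decays exponentially. This gives \eqref{eq:fm}.
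\end{proof}

\begin{proof}[Proof of the absolute continuity in Theorem {\rm\ref{thm:spec} (iii)}]
Let $L=\infty$, $K\leq\sigma\leq(1-\varepsilon)\sigma_*$ and $|E|\leq\sqrt K$. We suppose that $Y\to0$ in probability as $\eta\downarrow0$, and derive a contradiction for large $K$. By Lemma \ref{lem:type} (i), this is enough. Below, $o(1)$ tends to $0$ as $K\to\infty$, uniformly in the other parameters.

Let $B=K/\log K$, $I=[-3B,3B]$ and $\tau_1=1/(4KB)$. For $\eta\leq1$, define
$$q(\tau)=\int_I\PP_v^\infty(|\Gamma|\leq B,\,Y>\tau)\dd v.$$
Write $1/\Gamma=r-iw$, so that $w=\eta+\sum_iY_i$. For $\tau\leq\tau_1$, let ${\cal E}_i$ be the event that
$$\frac1B\leq|r|\leq B,\quad V_i\in I,\quad|\Gamma_i|\leq B,\quad Y_i>\Bigl(1+\frac1K\Bigr)\tau r^2,\quad\Bigl|\sum_{k\ne i}\Gamma_k\Bigr|\leq K^{1/3}.$$
On this event, $V_o\in I$, $|\Gamma|\leq B$ and $w\leq2B$. Also $w-\tau w^2\geq(1-1/(2K))w>\tau r^2$, which means that $Y>\tau$.

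We claim that
\begin{equation}\label{eq:tail}
q(\tau)\geq\int_I\PP_v^\infty({\cal E}_1)\dd v\geq(1-o(1))\varphi_*\int_{1/B\leq|r|\leq B}q\bigl((1+1/K)\tau r^2\bigr)\dd r.
\end{equation}
Since $B=o(\sigma)$, the transition density on $I\times I$ is at least $(1-o(1))\varphi_*$. Fix the potential on the first subtree. Let $\omega$ be the potential on the other $K-1$ subtrees, $\nu_v$ its law given $V_o=v$, and $\Sigma(\omega)=\sum_{k\geq2}\Gamma_k$. For fixed $\omega$, change the variable from $v$ to $r$ by
$$v=v_0+\Re\Sigma(\omega),\qquad v_0=r+E+\Re\Gamma_1.$$
With $\theta=\rho\Re\Sigma/\sigma$ and $\Xi=\sum_{k\geq2}(V_k-\rho v_0)/\sigma$, we have
$$\frac{{\rm d}\nu_v}{{\rm d}\nu_{v_0}}(\omega)=\exp\Bigl(\theta\Xi-\frac{K-1}2\theta^2\Bigr).$$
This is at least $1-o(1)$ when $|\Sigma|\leq K^{1/3}$ and $|\Xi|\leq K^{3/5}$. These two conditions have $\nu_{v_0}$-probability $1-o(1)$. Indeed, $\Xi$ is centered normal with variance $K-1$, and Lemma \ref{lem:poisson} with $p=4/5$ gives
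$$\nu_{v_0}(|\Sigma|>K^{1/3})\leq CK(\sigma K^{1/3})^{-4/5}\leq CK^{-1/15}.$$
Integrating over $\omega$, then over the first subtree and $r$, proves \eqref{eq:tail}.

By Lemma \ref{lem:poisson} with $\varphi_{0,1}$, we have $q(0+)>0$ for large $K$. By \eqref{eq:tail}, $q(\tau/2)>0$ implies $q(\tau)>0$ for $\tau\leq\tau_1$. Hence $q>0$ on $(0,\tau_1]$.

Now fix $\tau_0>0$, and add to ${\cal E}_i$ the condition that $Y_k\leq\tau_0$ for all $k\ne i$. The ratio $Q(v_0,\cdot)/\varphi_{0,W}$ is bounded uniformly in $v_0\in I$. So our supposition shows that, for small $\eta$, the new condition has $\nu_{v_0}$-probability at least $1-1/K$. The lower bound on $\int_I\PP_v^\infty({\cal E}_1)\dd v$ is therefore unchanged. For $\tau\geq B^2\tau_0$, the $K$ modified events are disjoint. Thus \eqref{eq:tail} holds with an extra factor $K$ in its last member when $B^2\tau_0\leq\tau\leq\tau_1$.

Let $f(t)=e^tq(e^{2t})$ and $\Lambda=\log B-1$. Substituting $r=\pm e^u$, we obtain
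\begin{equation}\label{eq:super}
f(t)\geq\frac{\gamma}{2\Lambda}\int_{-\Lambda}^{\Lambda}f(t+u)\dd u\quad(t_0\leq t\leq t_1),
\end{equation}
where $e^{2t_0}=B^2\tau_0$, $e^{2t_1}=\tau_1$, and $\gamma=(1-o(1))\sigma_*/\sigma>1$ for large $K$. The length $T=t_1-t_0$ can be made arbitrarily large by the choice of $\tau_0$.

Let $g(t)=\sin(\pi(t-t_0)/T)$ on $[t_0,t_1]$, and $g=0$ elsewhere. For $T>\Lambda$, the average of $g$ over $[t-\Lambda,t+\Lambda]$ is at least $g(t)\sin(\pi\Lambda/T)/(\pi\Lambda/T)$. Integrating \eqref{eq:super} against $g$ gives
$$\int fg\geq\gamma\,\frac{\sin(\pi\Lambda/T)}{\pi\Lambda/T}\int fg.$$
Since $0<\int fg<\infty$, this is impossible for large $T$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:rl}}]
(i) In the first two cases, $\sigma\leq\sigma_0$ for large $L$, $\sigma\geq c/\sqrt L$ and $N=O(L^{3/4})$. Apply Theorem \ref{thm:ldos} to the subtree of a child $i$, with $\eta=e^{-c_*(L-1)}$. By the Markov inequality, $Y_i\geq e^{-c_*L/4}$ with probability tending to one. By \eqref{eq:deriv},
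\begin{equation}\label{eq:child}
\PP\bigl(\Gamma_i'(E)\geq e^{c_*L/2}\bigr)\to1,
\end{equation}
and $S_L'\geq\Gamma_i'$. In the last case, $\sigma\geq C_0K\log K$. Tightness then follows from \eqref{eq:deriv} and the proof of \eqref{eq:fm}, whose bound is independent of $\ell$.

(ii) Let $\mu$ be the spectral measure of $H_L$ at $o$. An atom of $\mu$ at $E$ has mass $1/(1+S_L'(E))$. Hence the sum in the statement is at most $\mu({\cal B})$, where ${\cal B}=\{E\mid\Gamma_2'(E)<e^{c_*L/2}\}$.

Fix $r<2\sqrt K$ and $R>0$. Condition on $V_o=v\in[-R,R]$ and on all subtrees except the first, so that ${\cal B}$ is fixed. As a function of $V_1$, with the increments below it fixed, $G_L(o,o;z)$ maps the lower half-plane to ${\mathbb C}_+$. It is bounded there by $1/\Im\Gamma_1$. We use Lemma \ref{lem:poisson}, and Lemma \ref{lem:shift} with a slightly larger $r$. For large $L$, $|E-v|\leq r$ and $\eta\leq\sigma$, they bound the conditional mean of $\Im G_L(o,o;E+i\eta)$ by
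$$C\,\EE^{L-1}\bigl[1/\Im\Gamma[\rho v-iM\sigma]\bigr]\leq C.$$
So the conditional mean of $\mu$ has a bounded density on $(v-r,v+r)$. By \eqref{eq:child} and dominated convergence,
$$\EE\bigl[\mu({\cal B}\cap(V_o-r,V_o+r));|V_o|\leq R\bigr]\leq C\int_{|E|\leq R+r}\PP(E\in{\cal B})\dd E\to0.$$
Here we used that $c_*$ does not depend on $\kappa$.

Finally, $V_x-V_o\to0$ in probability for each fixed $x$. Thus the moments of $\mu(V_o+\cdot)$ converge in probability to those of the spectral measure of $A$ at $o$, which is the semicircle law on $[-2\sqrt K,2\sqrt K]$. Letting $r\uparrow2\sqrt K$ and $R\to\infty$ completes the proof.
\end{proof}

\appendix
\section{Appendix}\label{app}
\subsection{Comparison of the Gaussian densities in \eqref{eq:gauss}}\label{app:gauss}
Suppose that $3s/2\leq s'\leq5s$ and $|\mu-\mu'|\leq C_1s$. Then $(1+(v-\mu)^2/s^2)\varphi_{\mu,s}(v)\leq C\varphi_{\mu',s'}(v)$, with $C$ depending only on $C_1$. Hence $\varphi_{\mu,s}$, $s|\partial_\mu\varphi_{\mu,s}|$ and $s|\partial_s\varphi_{\mu,s}|$ are all at most $C\varphi_{\mu',s'}$.

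For $j<J$, the density $\chi_jQ$ has mean $\rho E$ and variance $s_j^2+\sigma^2(1-s_j^2/W^2)$. Its mean and standard deviation differ from those of $\chi_j$ by at most $\kappa\sigma^2/s_j$. For small $\sigma$, every pair $(\mu,s)$ on the segment between these two parameter pairs satisfies the above hypothesis with $\varphi_{\mu',s'}=\chi_{j+1}Q$. For $j=J-1$, this uses $W/4<s_{J-1}\leq W/2$ and $|E|\leq\kappa W$. Integrating along the segment gives \eqref{eq:gauss}.

\subsection{An integral used in Section \ref{sect:rest}}\label{app:int}
For $p\in(0,1)$, $B>0$ and $u_0\in{\mathbb R}$, we show that
$$\int_{|r|<1/B}|r|^{-p}|u_0-1/r|^{-p}\dd r=\int_{|u|>B}|u|^{p-2}|u-u_0|^{-p}\dd u\leq\frac{C}{(1-p)B}.$$
The region $|u-u_0|\geq|u|/2$ contributes at most $4/B$. On the remaining region, $2|u_0|/3<|u|<2|u_0|$, so that $|u_0|>B/2$ and $|u-u_0|<|u_0|$. Its contribution is thus at most $C|u_0|^{p-2}|u_0|^{1-p}/(1-p)\leq C/((1-p)B)$.

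\end{document}
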